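# Cellularity and derived universality for mixed Weil cohomologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri-Viale constructed a universal mixed Weil cohomology with values in a rigid abelian tensor category. Assuming only weak Lefschetz, and over any field, we show that the universal theory lifts to the derived category and is universal there. We prove his cellularity conjecture over all infinite fields, and up to an extension of constants over finite fields. We show that all connected quotients of the universal category are Tannakian. We also prove one half of his purity conjecture in each characteristic.

## 1. Introduction

Let $k$ be a field and $\mathcal D=\mathrm{DM}_{gm}(k,\mathbb Q)$. We compose cohomology theories with the duality of $\mathcal D$, so that they are covariant in $h(X)=M(X)^\vee$. The weak Lefschetz axiom of [BV] is

**(WL)** $H^i(U)=0$ for $i>\dim U$, for every *smooth* affine $U$.

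A mixed Weil cohomology is *tight* if it also satisfies hard Lefschetz, Albanese invariance and normalisation [BV, Def. 3.2.2].

### Previous results

The main theorems of [BV] (3.2.1 and 3.2.5) give a universal mixed Weil cohomology and a universal tight one. Their targets are rigid abelian categories $\mathcal{MW}$ and $\mathcal{MW}^+$. Imposing only (WL) gives an intermediate Serre quotient
$$\mathcal{MW}\to\mathcal{MW}^w\to\mathcal{MW}^+.$$
The pure theory of [BVK] gives a functor $\Phi^+:\mathcal W^+_{ab}\to\mathcal{MW}^+$. It lands in the abelian tensor subcategory $\mathcal{MW}^+_{pure}$ generated, under subquotients, by the cohomology of smooth projective varieties.

Conjecture 5.2.2 of [BV] has three parts:

1. *Purity:* $\Phi^+$ is an equivalence onto $\mathcal{MW}^+_{pure}$.
2. *Splitness* of that category.
3. *Cellularity* of the universal tight theory.

A tensor functor $\mathcal D\to D^b(\mathcal{MW}^+)$ is also expected there. Hypothesis 5.1.3 of [BV] says that $\mathcal{MW}^+$ is *connected*, that is, $\mathrm{End}(1)$ is a field. The conjecture is obtained in [BV] only conditionally, for $k\subset\mathbb C$. Remark 4.2.2 of [BV] sketches cellularity in characteristic 0. That argument also needs vanishing for singular affine varieties, which is not among the axioms.

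More is known for particular theories:

- Cellularity of Betti and $\ell$-adic cohomology is due to Nori and Beilinson [Be].
- For $k\subset\mathbb C$, the derived realisation in Nori motives is due to Nori, Choudhury–Gallauer [CG] and Harrer [Ha], and with the six operations to Tubach [Tu].
- Schäppi [Sc] attaches a graded-Tannakian category to a fixed theory with values in vector spaces.
- Ayoub [Ay1] proves that the motivic Hopf algebroids of the classical theories are connective.
- Katz and Messing [KM] deduce hard from weak Lefschetz, for theories over finite fields with values in vector spaces.

### New results

**Theorem A.** *Let $H$ be a mixed Weil cohomology satisfying (WL), over any field and with values in any rigid abelian category.*

1. *$H^i(X)=0$ for $i>\dim X$, for every affine $X$, however singular.*
2. *$H$ is cellular: for $X$ affine of dimension $d$ and $Y_0\subset X$ closed of dimension $<d$, there is a closed $Y\supset Y_0$ of dimension $<d$ with $H^i(X,Y)=0$ for $i\ne d$. One $Y$ works for all $H$. If $k$ is finite, we first replace $X$ by $X_{k'}$ for a finite extension $k'$.*
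3. *Every $H^i(M)$ is killed by an exterior power. Every connected quotient of $\mathcal{MW}^w$ is Tannakian.*

A *t-category* will mean a small stable symmetric monoidal $\infty$-category $\mathcal C$ with a bounded t-structure whose heart $\mathcal C^\heartsuit$ is a rigid $\mathbb Q$-linear tensor subcategory. A *realisation* is an exact $\otimes$-functor $R:\mathcal D\to\mathcal C$ such that $R(1(1))\in\mathcal C^\heartsuit$ and $R(h(U))\in\mathcal C^{\le\dim U}$ for smooth affine $U$.

**Theorem B.** *Let $k$ be any field.*

1. *Taking cohomology is an equivalence from the $\infty$-groupoid of realisations in $\mathcal C$ to the groupoid of mixed Weil cohomologies in $\mathcal C^\heartsuit$ satisfying (WL).*
2. *The resulting realisation $R^w:\mathcal D\to D^b(\mathcal{MW}^w)$ is universal. Every realisation is $\Psi\circ R^w$ for a t-exact $\otimes$-functor $\Psi$, unique up to contractible choice. Likewise $R^+:\mathcal D\to D^b(\mathcal{MW}^+)$ is universal among tight realisations.*

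**Theorem C.**

1. *If $\operatorname{char}k>0$, then (WL) implies tightness, so $\mathcal{MW}^w=\mathcal{MW}^+$. The functor $\Phi^+$ is full and induces an equivalence $\mathcal W^+_{ab}/\ker\Phi^+\simeq\mathcal{MW}^+_{pure}$.*
2. *If $\operatorname{char}k=0$, every tight Weil cohomology extends to a tight mixed one. The functor $\Phi^+$ has a left inverse, so it is faithful.*

**Theorem D.** *If $\mathcal{MW}^+$ is connected over the algebraic closure of a prime field, it is connected over every field of that characteristic.*

Section 8 shows that (WL) cannot be dropped. We do not prove splitness or connectedness. Purity remains open in two respects: faithfulness in positive characteristic, and fullness and the essential image in characteristic 0.

## 2. Conventions

We assume $k$ perfect. This loses nothing: a variety over the perfect closure is universally homeomorphic to a Frobenius twist defined over $k$, and $\mathcal D$ does not change.

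We use constructible motivic sheaves with rational coefficients, with their six operations, continuity and Künneth formulas [CD, Ci, JY]. For $p:X\to\operatorname{Spec}k$ put $R\Gamma(X,F)=p_*F$ and $R\Gamma_c(X,F)=p_!F$. These are objects of $\mathcal D$. The motives $h(X)$, $h_c(X)$ and $h(X,Y)$ are defined accordingly, and $\mathbb D$ denotes Verdier duality. We need four standard facts.

**(F1) Generic base change** [Ci, Thm. 2.4.2]. For a morphism $f$ of schemes of finite type over a variety $S$ and a constructible $F$, the formation of $f_*F$ commutes with base change over a dense open subset of $S$.

**(F2) Normal crossings.** A *triple* $(V;D,E)$ consists of a smooth projective $V$ of pure dimension $n$ and a strict normal crossing (snc) divisor $D+E$. Let $J(D,E)$ be the extension of $1_{V-D-E}$ by $*$ across $D$ and by $!$ across $E$. By relative purity the order of the components is irrelevant, and $\mathbb DJ(D,E)=J(E,D)(n)[2n]$. Put $h(V;D,E)=R\Gamma(V,J(D,E))$. The same holds for relative snc divisors, compatibly with base change and products.

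**(F3) Alterations.** If $\rho:U'\to U$ is an alteration of smooth connected varieties, the trace splits $1\to\rho_*1$. By [dJ], a projective variety with a proper closed subset has a smooth projective alteration on which that subset becomes an snc divisor.

**(F4) Support of the coevaluation** [Ci, JY]. For $\bar W$ proper, the coevaluation
$$1\to R\Gamma(\bar W,F)\otimes R\Gamma(\bar W,\mathbb DF)=R\Gamma(\bar W\times\bar W,F\boxtimes\mathbb DF)$$
is the class of the identity cohomological correspondence. It therefore vanishes off the diagonal.

Let $\mathcal A$ be a rigid abelian $\mathbb Q$-linear tensor category. In $\mathcal A$, $A\otimes A=0$ implies $A=0$.

A *Künneth theory* is a homological functor $H^0:\mathcal D\to\mathcal A$ with an external product for which $H^*:\mathcal D\to\mathcal A^{(\mathbb Z)}$ is a strong $\otimes$-functor, and with $H^*(1(1))$ in degree 0. A *Lefschetz theory* is a Künneth theory satisfying (WL). Lemma 7.1 shows that these are exactly the mixed Weil cohomologies with (WL). A theory is *traditional* if it takes values in vector spaces over a field.

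Given $H$, we write $M\le n$ if $H^i(M)=0$ for $i>n$, and similarly $M\ge n$.

## 3. Vanishing and cellularity

The first two lemmas use only the following special case of (WL).

**(G)** $h(V-Z)\le\dim V$ for every smooth hyperplane section $Z$ of a smooth projective $V$. Here $Z=\emptyset$ if $\dim V=0$.

**Lemma 3.1.** *Let $H$ be a Künneth theory satisfying (G), and $(V;D,E)$ a triple of dimension $n$.*

(a) *If $Z$ is a hyperplane section with $D+E+Z$ snc, then $H^i(V;D,E)\to H^i(Z;D\cap Z,E\cap Z)$ is monic for $i<n$. In particular $h(V;D,E)\ge0$.*

(b) *For $e\ge0$ there is a map $T\to V-D$, with $T$ smooth affine of dimension $e$ and the preimage $T'$ of $E$ snc, such that $H^e(V;D,E)\to H^e(T,T')$ is monic.*

*Proof.* (a) The fibre of the restriction is $h(V;D,E+Z)$, with dual $h(V;E+Z,D)(n)[2n]$. The Gysin and restriction triangles express $h(V;E+Z,D)$ as an iterated extension of twists of $h(S-Z)[-c]$, where $S$ is a closed stratum of codimension $c$ of $(V,D+E)$. So $h(V;E+Z,D)\le n$, and the fibre is $\ge n$.

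(b) We use Jouanolou's device. Embed $V\subset\mathbb P^N$ with $N\ge e$, and let $I\subset V\times\check{\mathbb P}^N$ be the incidence divisor. Its complement is affine and is an affine-space bundle over $V$. So $h(V;D,E)=h(V\times\check{\mathbb P}^N;D+I,E)$. Cut this triple down to dimension $e$ by transversal hypersurfaces, using [Po] if $k$ is finite, and apply (a). ∎

A *tower* is a sequence of affine $k$-schemes of finite type
$$X_0\to X_1\to\dots\to X_r$$
with $X_0$ smooth, in which each arrow is labelled $*$ or $!$. The label $!$ is allowed only on open immersions. The *dimension* of the tower is $\dim X_0$. Its *sheaf* is obtained from $1_{X_0}$ by applying the indicated direct images, and its *motive* is $R\Gamma$ of this sheaf.

A tensor product of motives of towers is the motive of a tower: insert identity arrows to align the labels, and take products.

**Lemma 3.2.** *Assume (G). Consider a tower with $X_0$ connected of dimension $d$, ending with a $!$-arrow $b:X\to W$. Let $F$ be its sheaf on $X$ and $M=R\Gamma(W,b_!F)$ its motive. Suppose $H^i(M)\ne0$, and put $e=2d-i$. Then there exist*

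- *a smooth affine $T$ of dimension $e$ with an snc divisor $T'$; write $G$ for the extension by zero of $1_{T-T'}$;*
- *a closed subset $\Gamma\subset W\times T$ contained in $X\times T$;*
- *a map $\alpha:1\to R\Gamma(W\times T,b_!F\boxtimes G)(d)[2d]$ which vanishes off $\Gamma$ and has $H^0(\alpha)\ne0$.*

*Proof.* Choose compatible projective compactifications $\bar X_j$ whose boundaries are Cartier divisors. Choose an alteration $V\to\bar X_0$ as in (F3) for the boundary of $X_0$. The preimages $V_0\subset\dots\subset V_r\subset V$ of the $X_j$ are proper over the $X_j$. Each is the complement of some components of the snc divisor $V-V_0$. Let $E$ be the union of the components whose generic point is added at a $!$-step, and $D$ the union of the others.

Write $\rho:V\to\bar W$, and let $\bar F$ be the $*$-extension of $b_!F$ to $\bar W$. By (F3) and (F2), $\bar F$ is a retract of $\rho_*J(D,E)$. So $\mathbb D\bar F$ is a retract of $\rho_*J(E,D)(d)[2d]$.

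Since $H^{-i}(M^\vee)\ne0$, Lemma 3.1(a) gives $e\ge0$. Apply Lemma 3.1(b) to $(V;E,D)$, and let $\tau$ be the composite $T\to V-E\to\bar W$. We get a map
$$\psi:\mathbb D\bar F\to\tau_*G(d)[2d]$$
such that $R\Gamma(\psi)$ is monic on $H^{-i}$.

Let $\alpha$ be the image of the coevaluation of $M$ under $1\boxtimes\psi$. It is adjoint to $R\Gamma(\psi)$, so $H^0(\alpha)\ne0$. By (F4) it vanishes off $\Gamma=\{(w,t)\in W\times T:w=\tau(t)\}$. Finally $\rho^{-1}(W-X)\subset E$, so $\Gamma\subset X\times T$. ∎

**Proposition 3.3.** *For a Lefschetz theory, the motive $M$ of a tower of dimension $d$ satisfies $M\le d$.*

*Proof.* We use induction on the number $\nu$ of $!$-labels, for all dimensions at once. The case $\nu=0$ is (WL). For $\nu>0$ we may drop the final $*$-arrows.

We first show that $M\le d+1$, and for this we may assume $X_0$ connected. Suppose $H^i(M)\ne0$ with $i\ge d+2$. Take the data of Lemma 3.2, so $e\le d-2$.

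The closed subsets $\Gamma$ and $(W-X)\times T$ of the affine scheme $W\times T$ are disjoint. Choose a function $f$ equal to 0 on the first and to 1 on the second. Then $\alpha$ vanishes on $(W\times T)_f$. This open set and $X\times T$ cover $W\times T$. By Mayer–Vietoris, $\alpha$ factors through $K(d)[2d]$, where
$$K=\operatorname{fib}\big(R\Gamma(X\times T,F\boxtimes G)\to R\Gamma((X\times T)_f,F\boxtimes G)\big).$$

The sheaf $G$ is an iterated extension of sheaves $1_S[-c]$, with $S$ a closed stratum of codimension $c$ in $T$. By smooth base change, the sections of $F\boxtimes1_S$ over $X\times S$ and over $(X\times S)_f$ are motives of towers. These towers have dimension at most $d+e-c$ and $\nu-1$ labels $!$. By induction $K\le d+e+1<2d$. Hence $H^0(\alpha)=0$, a contradiction.

Now apply this bound to the square of the tower, which also has $\nu$ labels $!$. It gives $H^{2d+2}(M\otimes M)=0$. So $H^{d+1}(M)^{\otimes2}=0$, and $H^{d+1}(M)=0$. ∎

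*Proof of Theorem A(1).* Take $X$ reduced and $U\subset X$ a dense smooth affine open subset. Then $h(X,X-U)$ is the motive of a tower. Conclude by induction on $\dim X$. ∎

A *tower object* is a finite sum of objects $M(q)[d]$, where $M$ is the motive of a tower of dimension $\le d$. A *cell* is a motive $E$ such that $E$ and $E^\vee$ are tower objects. Cells are stable under sums, twists, duals and tensor products. By Proposition 3.3, every Lefschetz theory puts every cell in degree 0. So Theorem A(2) follows from the next lemma, whose geometry is that of [Be, Lemma 3.3].

**Lemma 3.4.** *In the situation of Theorem A(2), $Y$ can be chosen so that $h(X,Y)[d]$ is a cell.*

*Proof.* Take $X$ reduced. Choose a smooth affine open subset $j:U\to X$ of pure dimension $d$, disjoint from $Y_0$, with $\dim(X-U)<d$. Let $u:X\to\bar X$ be a projective closure.

The universal hyperplane section is smooth over $\bar X$. By smooth base change and (F1), the formation of $u_*(j_!1)$ commutes with restriction to a general hyperplane section $Z$. If $k$ is finite, we extend it to find such a $Z$.

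Put $Y=X-(U-Z)$. The commutation says that $u_*$ of the extension by zero of $1_{U-Z}$ vanishes on $Z$. With the inclusions $a:U-Z\to X-Z$ and $b:X-Z\to\bar X-Z$, we obtain
$$h(X,Y)=R\Gamma_c(\bar X-Z,b_*a_!1),\qquad h(X,Y)^\vee=R\Gamma(\bar X-Z,b_!a_*1)(d)[2d].$$
As $\bar X-Z$ is affine, the dual of $h(X,Y)[d]$ is a tower object. So is $h(X,Y)[d]$ itself, by the tower $U-Z\to X$. ∎

**Proposition 3.5.** *For $M\in\mathcal D$ there is a finite extension $k'/k$, trivial if $k$ is infinite, such that $N=(M\oplus M[1])\otimes h(k')$ has a finite filtration $\dots\to N_{n+1}\to N_n\to\dots$ with $N_n/N_{n+1}=E^n[-n]$ and each $E^n$ a cell.*

*Proof.* We follow Nori's method; compare [Ha]. After a twist, $M^\vee$ is effective.

Nisnevich descent can be tested on smooth affine schemes and affine Nisnevich squares [AHW, §§2.3, 3.3]. So $\mathrm{DM}^{eff}$ is a localisation, at compact objects, of the derived category of presheaves with transfers on smooth affine schemes. By Neeman's localisation theorem [Ne], bounded complexes of smooth affine schemes and finite correspondences form a dense full triangulated subcategory of $\mathrm{DM}^{eff}_{gm}$. Taking the cone of an idempotent, we see that $(M\oplus M[1])^\vee$ is represented by such a complex $X_\bullet$.

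Use Lemma 3.4 to choose closed filtrations $\emptyset=F_{-1}X_m\subset F_0X_m\subset\dots\subset X_m$ such that

- $\dim F_iX_m\le i$;
- $h(F_iX_m,F_{i-1}X_m)[i]$ is a cell;
- the support of the differential carries $F_iX_{m+1}$ into $F_iX_m$.

This is done by descending induction on $m$ and, for fixed $m$, on $i$. It needs only finitely many extensions of $k$.

The presheaves $\mathbb Q_{tr}(F_{n-m}X_m)$ form a subcomplex $K_n$, and $K_n/K_{n-1}$ has zero differential. For any variety $Y$, the presheaf $\mathbb Q_{tr}(Y)$ represents $h(Y)^\vee$ [CD2, §8]. So the dual of $K_n/K_{n-1}$ is a cell shifted by $[-n]$. Dualising the filtration gives the result. ∎

## 4. The derived universal property

Fix a Lefschetz theory $H$. Let $\mathcal E\subset\mathcal D$ be the full subcategory of motives with cohomology in degree 0. A *conflation* is a cofibre sequence with all three terms in $\mathcal E$.

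**Lemma 4.1.**

(a) *Every $M\le0$ has a* cover*: a map $E\to M$ with $E\in\mathcal E$ which is epic on $H^0$. Its fibre is $\le0$.*

(b) *Every $M\le0$ is an iterated extension of objects of $\mathcal E[n]$ with $n\ge0$. The dual statement holds for $M\ge0$.*

(c) *Every $M$ lies in a triangle $A\to M\to B$ with $A\ge0$ and $B\le-1$.*

(d) *For $E,E'\in\mathcal E$ and $n\ge1$, every map $E\to E'[n]$ vanishes on $E_1$ for some conflation $E_2\to E_1\to E$.*

*Proof.* (a) In Proposition 3.5 we have $N\le0$, $N_0\ge0$ and $N/N_0\le-1$. So $N_0\in\mathcal E$, and $N_0\to N$ is epic on $H^0$. Compose with a split epimorphism $N\to M$.

(b) If $M\notin\mathcal E$, passing to the fibre of a cover raises the lowest cohomological degree. Iterate.

(c) If $M\le n$, a cover $E[-n]\to M$ has cone $\le n-1$. Iterate until the cone is $\le-1$.

(d) The fibre $M$ of the map is $\le0$, and $H^0M\to H^0E$ is epic. Let $E_1$ be a cover of $M$. ∎

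The next lemma is a monoidal form of the standard effaceability criterion for derived categories.

**Lemma 4.2.** *For a stable symmetric monoidal $\mathcal C$, restriction identifies exact $\otimes$-functors $\mathcal D\to\mathcal C$ with additive $\otimes$-functors $\mathcal E\to\mathcal C$ that send conflations to cofibre sequences. The same holds with $\mathcal A\subset D^b(\mathcal A)$ in place of $\mathcal E\subset\mathcal D$.*

*Proof.* Let $\mathcal P$ be the category of additive presheaves of spectra on $\mathcal E$, with Day convolution. It is the universal presentable stable $\otimes$-category receiving an additive $\otimes$-functor from $\mathcal E$, namely $E\mapsto r(E)=\tau_{\ge0}\operatorname{map}(-,E)$. Let $L:\mathcal P\to\operatorname{Ind}\mathcal D$ be the induced functor. Its right adjoint $y$ preserves colimits, and $y(E)=\operatorname{map}(-,E)$.

For a conflation $E_2\to E_1\to E$, consider the total cofibre of $rE_2\to rE_1\to rE$. By the long exact sequence, it is the discrete presheaf $\operatorname{coker}(\pi_0rE_1\to\pi_0rE)$. Let $\mathcal K$ be the localising subcategory generated by these objects. It is a $\otimes$-ideal killed by $L$.

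Call a discrete presheaf *effaceable* if each of its sections dies on the middle term of some conflation. Such a presheaf is a quotient of a sum of the generators of $\mathcal K$, with effaceable kernel. So it has a resolution by such sums, and it lies in $\mathcal K$.

By Lemma 4.1(d), $\pi_{-n}y(E)$ is effaceable for $n\ge1$. Hence the cone $\operatorname{colim}_n\tau_{[-n,-1]}y(E)$ of $rE\to yLrE$ lies in $\mathcal K$. The same then holds for $P\to yLP$ for every $P$. Thus $\mathcal P/\mathcal K\to\operatorname{Ind}\mathcal D$ is fully faithful.

By Lemma 4.1(b) and (c), $\mathcal E$ generates $\mathcal D$ under shifts and extensions. So this functor is an equivalence. Now apply the universal property of $\mathcal P/\mathcal K$ with target $\operatorname{Ind}\mathcal C$.

We used only generation and property (d). Both hold for $\mathcal A\subset D^b(\mathcal A)$. ∎

**Lemma 4.3.** *Let $H'$ be a Künneth theory with the same target as $H$ which puts $\mathcal E$ in degree 0. Every $\otimes$-isomorphism $\theta:H^0|_{\mathcal E}\to H'^0|_{\mathcal E}$ extends uniquely to an isomorphism of theories.*

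*Proof.* By Lemma 4.1(b), the bounds $M\le n$ and $M\ge n$ for $H$ imply the same bounds for $H'$. In this proof, "epic" and "monic" refer to both $H^0$ and $H'^0$.

Let $N\le0$. Choose a cover $E\to N$ and a cover $E_1$ of its fibre. Both functors send $N$ to the cokernel of the map induced by $E_1\to E$. This defines $\theta_N$. For any $E'\to N$ with $E'\in\mathcal E$, the cover $E\oplus E'$ defines the same $\theta_N$. So $\theta_N$ is compatible with all maps from $\mathcal E$, and is therefore natural.

For arbitrary $M$, Lemma 4.1(c) applied to $M[1]$ gives a monic $M\to N$ with $N\le0$. Its cone likewise has a monic map to some $N'\le0$. Both functors send $M$ to the kernel of the map induced by $N\to N'$. This defines $\theta_M$. For any $M\to N''$ with $N''\le0$, the map to $N\oplus N''$ defines the same $\theta_M$. So $\theta$ is natural on $\mathcal D$.

Finally, Lemma 4.1(c) and the dual of (a) give, for each $M$, a diagram $M\leftarrow A\to E$ with $A\ge0$ and $E\in\mathcal E$, in which the first map is epic and the second monic. This proves uniqueness. For two such diagrams, $A\otimes A'\to E\otimes E'$ is monic by the Künneth formula. So compatibility with external products reduces first to $A,A'$ and then to $E,E'$, where it is given. ∎

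*Proof of Theorem B.* (1) Cohomology in a t-category satisfies the Künneth formula (see [BV, Ex. 3.1.7]). So a realisation gives a Lefschetz theory.

Conversely, let $H$ be a Lefschetz theory with values in $\mathcal C^\heartsuit$. The functor $H^0:\mathcal E\to\mathcal C^\heartsuit$ sends conflations to short exact sequences. By Lemma 4.2 it extends to $R:\mathcal D\to\mathcal C$, and by Lemma 4.3 the cohomology of $R$ is $H$.

Isomorphic theories have the same $\mathcal E$. By the two lemmas, isomorphisms of realisations and isomorphisms of theories are both identified with $\otimes$-isomorphisms of the restrictions $\mathcal E\to\mathcal C^\heartsuit$. This proves (1), given Lemma 7.1.

(2) By (1) and [BV, Thms. 3.2.1, 3.2.5], realisations in $\mathcal C$ correspond to exact $\otimes$-functors $\mathcal{MW}^w\to\mathcal C^\heartsuit$. By Lemma 4.2 these correspond to t-exact $\otimes$-functors $D^b(\mathcal{MW}^w)\to\mathcal C$. The tight case is identical. ∎

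*Remark.* Suppose $H$ is traditional, with coefficient field $F$, and let $R_*$ be right adjoint to $\operatorname{Ind}R$. Then $y(R_*F)$ is the discrete presheaf $E\mapsto H^0(E)^\vee$, so it is a colimit of objects $rE$. Hence $RR_*F$ is connective. Thus the connectivity of the motivic Hopf algebroid, proved in [Ay1] for the classical theories, holds for every traditional theory with (WL).

## 5. Finite rank

**Lemma 5.1.** *Let $H$ be a Lefschetz theory, $C$ a smooth connected affine curve, $s\in C(k)$, and $Q$ a dualisable sheaf on $C$. Suppose $Q^\vee$ is a retract of a finite sum of objects $F(q)[n]$, where $F$ is the sheaf of a tower of dimension $\le n+1$ ending at $C$. Then $H^0(C,Q)\to H^0(Q_s)$ is monic.*

*Proof.* Let $\bar C$ be the smooth compactification and $c:C-s\to\bar C-s$ the inclusion. The fibre of $R\Gamma(C,Q)\to Q_s$ has dual $R\Gamma(\bar C-s,c_!Q^\vee)(1)[2]$. The curve $\bar C-s$ is affine, so this dual is $\le-1$ by Proposition 3.3. Hence the fibre is $\ge1$. ∎

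*Proof of Theorem A(3).* Say that $A\in\mathcal A$ has *finite rank* if $\Lambda^NA=0$ for some $N$. Such objects are stable under subquotients, extensions, duals and tensor products. Call a motive *finite* if its cohomology objects have finite rank. Finite motives form a thick tensor subcategory containing the Artin and Tate motives.

Curves are finite. Indeed, after a finite extension of $k$, the motive $h^1$ of a smooth projective curve is a summand of the motive of an affine curve. By (WL) and self-duality it lies in degree 1, and it is killed by a symmetric power [Ki]. The motives of Fermat hypersurfaces of degree prime to the characteristic are generated by curves [SK], so they are finite too.

We show by induction on $n\ge1$ that $h_c(X)$ is finite for $\dim X\le n$. The reduction to hypersurfaces is in the spirit of [Ay2].

*Hypersurfaces.* Let $m=n+1$. Let $X_0=\{g_0=0\}\subset P=\mathbb P^m$ have degree prime to the characteristic, and let $g_1$ be the Fermat form of that degree. Put $g_t=(1-t)g_0+tg_1$ and $X_t=\{g_t=0\}$, and let $Z$ be a coordinate hyperplane. Let $C\subset\mathbb A^1-\{0\}$ be the open set where $X_t$ is a smooth hypersurface transversal to $Z$. It contains 1. Put $C'=C\cup\{0\}$.

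Consider $\pi:\mathcal U=\{g_t\ne0\}\to C'$, and let $z$ be the inclusion in $\mathcal U$ of the complement of $Z$. Put
$$F=\pi_!z_*1[m],\qquad G=\Lambda^NF.$$

The dual of $R\Gamma_c(C',F^{\otimes N})$ is a twist of $h(\mathcal U^N,\partial)[Nm+2]$. Here $\mathcal U^N$ is the fibre power over $C'$, which is smooth affine of dimension $Nm+1$, and $\partial$ is the snc divisor where some coordinate lies in $Z$. So this dual is $\le-1$, and
$$H^0_c(C',G)=0.\tag{1}$$

Over $C$, (F2) shows that $F$ is dualisable. Up to twist and the shift $[m]$, the sheaves $F$ and $F^\vee$ are the relative cohomologies of the affine pairs $(P-Z,X_t-Z)$ and $(P-X_t,Z-X_t)$. Their tensor products are those of the product pairs. So Lemma 5.1 applies to $Q=G\otimes G^\vee$.

The fibre $F_1$ is a cell, and it is finite by the Fermat case. Choose $N$ with $H^*(G_1)=0$. Lemma 5.1 gives $H^0(C,Q)=0$. Since $H^*_c(C,G)$ is a unital module over $H^0(C,Q)$,
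$$H^*_c(C,G)=0.\tag{2}$$

By (1), (2) and localisation, $H^0(G_0)=0$. This object has $\Lambda^NH^0(F_0)$ as a summand, so $H^0(F_0)$ has finite rank. In the triangle
$$h_c(Z-X_0)(-1)[-2]\to h_c(P-X_0)\to F_0[-m]$$
the first term is finite by induction. So $H^{n+1}_c(P-X_0)$ has finite rank, and hence so does $H^n(X_0)$.

*General varieties.* A smooth connected projective $V$ of dimension $n$ is birational to a hypersurface. Adding a hyperplane if necessary, we make the degree prime to the characteristic. By localisation and induction, $H^n(V)$ has finite rank. The other degrees follow from Lemma 3.1(a) and duality. Then (F3) and localisation treat all varieties of dimension $n$. So every motive is finite.

*The universal category.* The universal theory takes values in the objects of finite rank. By universality, every object of $\mathcal{MW}^w$ has finite rank. By Deligne's criterion [De, Thm. 7.1], a connected rigid abelian category of characteristic 0 with this property is Tannakian. ∎

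## 6. Specialisation and comparison

We will use two reductions.

**Reduction to traditional theories.** The connected quotients of a rigid abelian category form a conservative family, and every quotient by a Serre $\otimes$-ideal is a full functor [Ka, §4]. Combined with §5, this shows that vanishing and isomorphism statements about a Lefschetz theory can be checked on the traditional theories obtained from it by exact $\otimes$-functors.

**Reduction to $\bar k$.** Let $H$ be a traditional Lefschetz theory with algebraically closed coefficient field $F$. Choose an algebra map $\operatorname{colim}_{k'}H^0(\operatorname{Spec}k')\to F$, where $k'$ runs over the finite extensions of $k$. For $M$ over $k'$ put
$$\bar H^*(M_{\bar k})=H^*(R\Gamma(k',M))\otimes_{H^0(\operatorname{Spec}k')}F.$$
This is a Lefschetz theory over $\bar k$ extending $H$. The Künneth formula holds because the tensor product over $k'$ is cut out of the one over $k$ by the diagonal idempotent. The tightness conditions hold for $H$ if and only if they hold for $\bar H$.

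In the next lemma $k$ is algebraically closed, and $k_0\subset k$ is the algebraic closure of the prime field. By continuity, each $M\in\mathcal D$ spreads out to a sheaf $\mathcal M$ on $S=\operatorname{Spec}B$, for some smooth $k_0$-subalgebra $B\subset k$. Then $M=\mathcal M_t$ for the tautological point $t\in S(k)$.

**Lemma 6.1.** *After enlarging $B$, we have $\dim H^i(\mathcal M_s)=\dim H^i(M)$ for all $s\in S(k)$, all $i$ and all traditional Lefschetz theories $H$.*

*Proof.* It suffices to treat $M\oplus M[1]$. So we may assume that $M$ has a filtration as in Proposition 3.5, with connecting maps $d^n:E^n\to E^{n+1}$. Let $r_n$ be the categorical dimension of $E^n$. For $r\le r_n$, regard $\Lambda^rd^n$ as a section of the cell $Q=((E^n)^\vee\otimes E^{n+1})^{\otimes r}$.

Spread out the filtration, the dualities, and the towers presenting the finitely many objects $E^n$, $(E^n)^\vee$ and $Q^\vee$. We may assume that these towers begin with schemes smooth over $S$. By (F1), we may assume that their sheaves commute with base change.

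Then each $E^n_s$ is a cell with $\dim H^0(E^n_s)=r_n$, and $H^*(\mathcal M_s)$ is the cohomology of the complex $H^0(E^\bullet_s)$. Join $s$ and $t$ by a smooth connected affine curve mapping to $S_k$. By Lemma 5.1, $\Lambda^rH^0(d^n_s)$ vanishes if and only if $\Lambda^rH^0(d^n_t)$ does. So the differentials have the same ranks at $s$ and at $t$. ∎

The next lemma, valid for any $k$, is a variant of results of Schäppi [Sc] and O'Sullivan [OS].

**Lemma 6.2.** *Let $H_1,H_2$ be traditional Lefschetz theories with $\dim H_1^i(M)=\dim H_2^i(M)$ for all $i$ and $M$. Then they become isomorphic over a common extension of their coefficient fields $F_1,F_2$.*

*Proof.* The two theories have the same $\mathcal E$. Considering cones shows that each morphism of $\mathcal E$ has the same rank for both. So they induce faithful $\otimes$-functors $\omega_1,\omega_2$ on the same quotient $\bar{\mathcal E}$ of the homotopy category of $\mathcal E$.

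Tensor isomorphisms between $\omega_1$ and $\omega_2$ are represented by the commutative $F_1\otimes_{\mathbb Q}F_2$-algebra
$$A=\int^{E}\omega_1(E)^\vee\otimes_{\mathbb Q}\omega_2(E).$$
By Lemma 4.3 it suffices to show that $A\ne0$.

We claim that the category of pairs $(E,\lambda)$ with $\lambda\in\omega_1(E)^\vee$ is filtered. It has sums. Let $\phi:E\to E'$ be the difference of two maps $(E,\lambda)\to(E',\lambda')$, and let $r$ be its rank. Exterior multiplication by $\Lambda^r\phi$ is a morphism
$$\psi:E'\to\Lambda^{r+1}E'\otimes(\Lambda^rE)^\vee$$
with $\ker\omega_1\psi=\operatorname{im}\omega_1\phi$. So $\psi\phi=0$ in $\bar{\mathcal E}$, and $\lambda'$ factors through $\omega_1\psi$. This proves the claim.

Therefore $A=\operatorname{colim}_{(E,\lambda)}\omega_2(E)$. A map $\sigma:(1,\mathrm{id})\to(E,\lambda)$ has $\omega_1\sigma\ne0$, hence $\omega_2\sigma\ne0$. So the unit survives in the colimit. ∎

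*Proof of Theorem D.* Take two traditional tight theories over $k$ and extend them to $\bar k$. By hypothesis, their restrictions to $k_0$ are fibre functors on the same Tannakian category. So they give the same dimensions on motives defined over $k_0$. By Lemma 6.1, with $s\in S(k_0)$, they give the same dimensions on all motives. By Lemma 6.2 their classifying functors have the same kernel.

By Theorem A(3), every maximal ideal of $\mathrm{End}_{\mathcal{MW}^+}(1)$ comes from a traditional theory. This ring is absolutely flat [Ka, §4] and has a single maximal ideal, so it is a field. ∎

## 7. Tightness and purity

**Lemma 7.1.** *Every Lefschetz theory is a normalised mixed Weil cohomology. A traditional one over an algebraically closed field is tight if it satisfies hard Lefschetz and $\dim H^1(V)=2\dim\operatorname{Alb}V$ for all smooth projective $V$. In particular, a Lefschetz theory whose restriction to Chow motives is tight is itself tight.*

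*Proof.* By §6 we may assume $k=\bar k$ and $H$ traditional, with coefficient field $F$. For $X$ smooth and connected of dimension $d$, (F3) makes $h(X)$ a retract of some $h(V-D)$, with $V$ smooth, projective and connected and $D$ snc.

Lemma 3.1, duality and the Gysin sequences put $H^*(V-D)$ in degrees $[0,2d]$, with $H^0(V-D)=H^0(V)$. By Lemma 3.1(a), $H^0(V)$ embeds in $H^0$ of a connected curve, which is $F$ by §5. So $H^0(X)=F$. For singular connected $X$ this follows by proper descent. This proves the first assertion.

We turn to Albanese invariance. Finitely many affine curves mapping to $X$ generate $\operatorname{Alb}X$. Albanese invariance holds for curves, and $H^1$ is exact on semi-abelian varieties up to isogeny. So $H^1(\operatorname{Alb}X)\to H^1(X)$ is injective.

This map is functorial for morphisms of motives, so for surjectivity we may take $X=V-D$. Let $r$ be the rank of the group of numerically trivial divisors supported on $D$. The Gysin sequence gives
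$$\dim H^1(X)\le\dim H^1(V)+r=2\dim\operatorname{Alb}V+r=\dim H^1(\operatorname{Alb}X).\qquad∎$$

Bondarko's weight complex functor $\mathcal D\to K^b(\mathrm{Chow})$ is exact and symmetric monoidal, and is the identity on Chow motives [Bo, Ao]. Given a Weil cohomology $W$, apply it termwise to the weight complex and take the cohomology of the total complex. This gives a Künneth theory $W^{gr}$ extending $W$. The construction commutes with exact $\otimes$-functors.

If $W$ is the restriction of a Künneth theory $H$, we write $H^{gr}$ for $W^{gr}$. Then $H^{gr}(M)$ is the $E_2$-page of the weight spectral sequence converging to $H^*(M)$.

### Proof of Theorem C(1)

We use the following result [KM, Thm. 1 and its corollaries]. A traditional Weil cohomology over $\bar{\mathbb F}_p$ with weak Lefschetz satisfies hard Lefschetz, and on smooth projective varieties it has the same characteristic polynomials of Frobenius as $\ell$-adic cohomology.

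*Tightness.* We may take $H$ traditional and $k=\bar k$. Spread out a polarised smooth projective $V$. Apply Lemma 6.1 to $h(V)$ and to the cones of the powers of the Lefschetz operator, and specialise to an $\bar{\mathbb F}_p$-point. By [KM], $H$ satisfies hard Lefschetz and has the $\ell$-adic Betti numbers on $V$. Lemma 7.1 now gives tightness.

*Degeneration.* Suppose first that $M$ is defined over a finite field. Frobenius acts on its weight spectral sequence. By [KM] and Deligne's Riemann hypothesis, the $q$-th row has weight $q$. So the sequence degenerates at $E_2$.

For general $M$, spread out a weight filtration. Apply Lemma 6.1 to $M$, to the terms of its weight complex, and to the cones of the differentials. We get $\dim H^{gr,i}(M)=\dim H^i(M)$ for all $M$ and $i$. By extension to $\bar k$, this holds over any $k$ of characteristic $p$. So $H^{gr}$ is a Lefschetz theory, and Lemma 6.2 gives:

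$(*)$ *For traditional $H$, the theories $H$ and $H^{gr}$ become isomorphic after extending coefficients.*

*Purity.* Put $\mathcal W'=\mathcal W^+_{ab}/\ker\Phi^+$. Let $W$ be its Weil cohomology and $\Phi':\mathcal W'\to\mathcal{MW}^+$ the induced faithful functor. For a traditional tight $H$ with classifying functor $\Psi_H$, we have $\Psi_H\Phi'W^{gr}=H^{gr}$. These functors form a conservative family, so $W^{gr}$ satisfies (WL) and is tight.

Thus $W^{gr}$ is classified by an exact $\otimes$-functor $\Theta:\mathcal{MW}^+\to\mathcal W'$. By universality, $\Theta\Phi'\cong\mathrm{id}$ and $\Psi_H\Phi'\Theta\cong\Psi_{H^{gr}}$. If $\Theta A=0$, then $(*)$ gives $\Psi_HA=0$ for every traditional tight $H$, so $A=0$. Hence $\Theta$ is faithful. A functor with a faithful left inverse is full, so $\Phi'$ is full. So is $\Phi^+$, by [Ka, §4].

Let $B\subset\Phi'A$ be a subobject, so that $\Theta B\subset A$. The composite $B\to\Phi'(A/\Theta B)$ is killed by $\Theta$, so it is zero. The resulting inclusion $B\subset\Phi'\Theta B$ becomes invertible under $\Theta$, so it is an equality. The image of $\Phi'$ is therefore stable under subquotients, and it equals $\mathcal{MW}^+_{pure}$. ∎

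### Proof of Theorem C(2)

Let $W$ be a tight Weil cohomology and $H=W^{gr}$. The Lefschetz axioms for $W$ give (G). We show that $H$ satisfies (WL).

Let $U$ be smooth, affine and connected of dimension $d$. Suppose $H^i(U)\ne0$ with $i\ge d+2$. Apply the construction of Lemma 3.2 to the identity of $U$, taking for $V$ an snc compactification of $U$. We obtain $T$ of dimension $e\le d-2$ and a class $\alpha$ on $(U\times T,U\times T')$ with $H^0(\alpha)\ne0$.

Here $\Gamma$ is the graph of a map $T-T'\to U$. It is smooth of codimension $d$, closed in $U\times T$, and disjoint from $U\times T'$. By purity, $\alpha$ is the class of a cycle supported on $\Gamma$.

Choose a function $f$ that is 0 on $\Gamma$ and 1 on $U\times T'$, general in a large finite-dimensional family of such functions. Then $Y=\{f=0\}$ is smooth. Off $\Gamma$ this is Bertini's theorem. Along $\Gamma$, the differential $df$ is a general section of the conormal bundle, whose rank $d$ exceeds $\dim\Gamma$.

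So $\alpha$ is the Gysin image of a class $\gamma\in CH^{d-1}(Y)_{\mathbb Q}$. Moreover $2d-2>d+e-1=\dim Y$.

By resolution of singularities, the affine variety $Y$ has a smooth projective compactification $\bar Y$ with an ample divisor $L$ supported on the boundary. The class $\gamma$ extends to $\bar Y$. By hard Lefschetz, multiplication by $L$ is epic onto $H^{2d-2}(\bar Y)$, up to twist. Since $L$ is trivial on $Y$, the map $H^{2d-2}(\bar Y)\to H^{2d-2}(Y)$ is zero. So $H^0(\alpha)=0$, a contradiction.

Thus $h(U)\le\dim U+1$ for all smooth affine $U$. Applying this to $U\times U$ gives (WL). By Lemma 7.1, $W^{gr}$ is a tight mixed Weil cohomology extending $W$. For the universal $W$, its classifying functor $\mathcal{MW}^+\to\mathcal W^+_{ab}$ is a left inverse of $\Phi^+$. ∎

## 8. Weak Lefschetz cannot be dropped

**Proposition 8.1.** *Over $\mathbb C$ there is a traditional mixed Weil cohomology that violates (WL). So the theory with values in $\mathcal{MW}$ is not cellular, and $\mathcal{MW}$ is not connected.*

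*Proof.* Let $X$ be a very general quintic threefold. Since its monodromy is Zariski dense, its Hodge group is $\mathrm{Sp}=\mathrm{Sp}(H^3(X))$. This group is simply connected. So it lifts to a homomorphism, with normal image, into the pro-reductive Tannakian group of polarisable Hodge structures. Thus $\mathrm{Sp}_{\mathbb C}$ acts on $H^i(V,\mathbb C)$ for every smooth projective $V$, compatibly with products and correspondences.

Let $\mu$ be the cocharacter with weights $1,0,0,-1$ on $H^{3,0},H^{2,1},H^{1,2},H^{0,3}$. The operator $p-q$ on Hodge structures decomposes as $h_1+h_2$, where $h_1\in\mathfrak{sp}$ and $h_2$ commutes with $\mathfrak{sp}$. In standard coordinates $h_1=(3,1,\dots,1)$. So $3\mu$ is the average of $h_1$ and its conjugate $(3,-1,\dots,-1)$.

The eigenvalues of $h_1$ on each eigenspace of $h_2$ are symmetric about 0. Hence every weight $m$ of $\mu$ on $H^i(V)$ satisfies
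$$3|m|\le\max|p-q|\le\min(i,\,2\dim V-i).$$

Place the weight $m$ part of $H^i(V)$ in degree $i+2m$. Parities, $H^0$ and the range $[0,2\dim V]$ are unchanged, so this defines a Weil cohomology $W$. By the Gysin sequences, $W^{gr}$ is a mixed Weil cohomology.

We have $W^1(X)=H^{0,3}(X)\ne0=W^1(\mathbb P^4)$, so (WL) fails for $\mathbb P^4-X$. Cellularity implies (WL), so the universal theory is not cellular. The classifying functors of $W^{gr}$ and of Betti cohomology have different kernels, so $\mathcal{MW}$ is not connected. ∎
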